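\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Pl}{\mathcal{P}}

\begin{document}
\title{Efficiency and Preference Evolution under\\ Dynamic Partner Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a large anonymous population whose members meet at random, play a finite game repeatedly, and may leave their partners at any time. Types and histories are private, and there are no contracts. We construct one aspiration rule that uses only an agent's own payoffs and match lengths. In every symmetric game, any positive mass of its users secures the efficient payoff as lifetimes grow long, whatever everyone else does. Consequently, a vanishing fraction of such agents makes \emph{every} Nash equilibrium approximately efficient, under any private monitoring in which own payoffs are observed. With heterogeneous agents, every steady-state equilibrium has approximately stable payoffs. We then characterize the evolutionarily dominant preferences over action pairs: they equal material payoff minus a nonnegative moral cost that vanishes in both roles of some efficient pair. Parochial efficiency, which prevails in the static model of Wang and Wu, remains dominant when partners' types are revealed but can fail when they stay private. Finally, selection with rare mutation makes long-run average payoffs approximately efficient from every initial composition.
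\end{abstract}

\section{Introduction}

What behavior does natural selection favor when people cannot see one another's motives? Under random matching, the indirect evolutionary approach of G\"uth and Yaari (1992) gives a discouraging answer. Unobservable preferences can sustain only Nash equilibria of the material game, however inefficient these are (Ok and Vega-Redondo, 2001; Dekel, Ely, and Yilankaya, 2007). Assortative matching changes the answer (Alger and Weibull, 2013), but it must itself be explained. The natural explanation is that people choose their partners.

Wang and Wu (2026) develop this explanation using stable matching. They find preferences that secure half of the maximal joint payoff against any competing type and at any population share. Their model treats partner choice as a cooperative solution concept. Dissatisfied agents find each other at no cost, agree on a correlated equilibrium of a game they know, and carry public labels whose meaning is commonly understood. The first question left open in their conclusion is whether evolutionary dominance survives when matching and play unfold over time and depend on history. They suggest that it may do so for \emph{parochial efficient} agents, who value joint payoff only when matched with their own type.

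This paper answers that question in a noncooperative model. Unmatched agents are grouped at random, and a group plays a finite game until a member leaves or dies. Nothing is known about a new partner. Within a match, an agent may observe as little as her own noisy payoff. The only form of partner choice is the option to walk away.

Our first result is that this option is enough (Theorem~\ref{thm:rule}). Consider an agent who adopts a random periodic routine in each new match and leaves when her payoffs fall too far behind an aspiration level. Her aspiration rises while a match lasts and falls when it ends. We call her a \emph{learner}. In every symmetric game, any positive mass of long-lived learners earns nearly the highest feasible per capita payoff. The rest of the population may be an overwhelming majority that imitates the learners, exploits them, or tries to keep them apart. When agents differ in payoff-relevant characteristics, the corresponding statement is that no group can improve appreciably on the learners' steady-state payoffs.

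The second result concerns rational agents (Theorem~\ref{thm:eq}). Because types are private, anyone can copy a learner. A trace of learners therefore puts a floor under all equilibrium payoffs, and in a symmetric game this floor meets the feasibility constraint. Equilibria exist, and all of them are approximately efficient. In heterogeneous markets, all steady-state equilibrium payoffs are approximately stable. The absence of blocking groups, which the static theory assumes, is thus a consequence of individual optimization.

The third result identifies the preferences that prevail (Theorem~\ref{thm:pref}). A utility function over action pairs is evolutionarily dominant if and only if, up to normalization, it equals material payoff minus a nonnegative cost that is zero in both roles of some efficient action pair. This class includes selfishness, partial altruism, and the morally constrained selfishness of Wang and Wu. Each of these is dominated in some game in their model with incomplete information. Parochial efficiency moves in the opposite direction. It is dominant when partners' types are revealed, but it fails in the prisoners' dilemma when they are not (Proposition~\ref{prop:paroch}).

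Finally, we let selection operate while relationships are still forming. For any menu of competing strategies and any initial composition, rare mutations that sometimes produce learners make the long-run average payoff approximately efficient (Theorem~\ref{thm:sel}).

Apart from Wang and Wu (2026), the closest paper is Rob and Yang (2010). They study a prisoners' dilemma with voluntary separation among programmed cooperators, programmed defectors, and rational agents, and show in a class of equilibria that this heterogeneity supports cooperation. We use one programmed type for all finite games, and our conclusions apply to all equilibria.

\subsection{Related Literature}

Our matching technology follows Ghosh and Ray (1996) and Fujiwara-Greve and Okuno-Fujiwara (2009). That leaving defectors sorts cooperators together is well understood in the prisoners' dilemma (Aktipis, 2004; Izquierdo, Izquierdo, and Vega-Redondo, 2014; Graser et al., 2025). For general games, Izquierdo and Izquierdo (2025) prove a folk theorem for neutrally stable conventions. Such multiplicity is compatible with our results because our learners must exceed a critical mass, which tends to zero as lifetimes grow. The idea that a small group can invade by recognizing itself goes back to Robson (1990). Here recognition must work although the majority can copy any signal.

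The imitation argument comes from reputation theory (Kreps et al., 1982; Fudenberg and Levine, 1989). With fixed and equally patient partners, Aumann and Sorin (1989) obtain efficiency for pure equilibria of common-interest games, and Cripps and Thomas (1997) show that reputation can fail to select efficiency even in such games. Commitment types can also cause inefficiency in large populations (Atakan and Ekmekci, 2014; Sugaya and Wolitzky, 2020). Search foundations for stable matching are studied by Adachi (2003) and Lauermann and N\"oldeke (2014). In those models, the payoffs from a match are given and known when it forms.

The rule draws on aspiration learning (Karandikar et al., 1998), especially the average testing of Arieli and Babichenko (2012), and on the statistical tests of Radner (1981). Payoff-based rules that reach efficient or stable outcomes are given by Marden, Young, and Pao (2014), Nax and Pradelski (2015), and Shah, Ferguson, and Marden (2024). These convergence results assume that all players follow the prescribed rules. Our applications require a guarantee for a small minority facing arbitrary behavior.

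\section{Population, Material Game, and Partner Choice}\label{sec:model}

Time is discrete, and there is a unit mass of agents. Each agent has a permanent \textbf{class} in a finite set $K$, which describes her payoff-relevant characteristics. Classes have a full-support distribution $\nu$. Agents interact in groups of size $n\ge2$ and have a finite action set $A$.

A group with classes $\bk\in K^n$ and actions $\ba\in A^n$ draws a profile of private signals from $Q(\cdot\mid\bk,\ba)\in\Delta(S^n)$, where $S$ is finite. An agent with signal $s$ receives the \textbf{material payoff} $y(s)\in[0,1]$. Let $\pi_i(\bk,\ba)$ be the expected payoff of member $i$, extended linearly to $\alpha\in\Delta(A^n)$. Positions in a group are only labels: permuting classes and actions permutes the signals in the same way. Signals may reveal partners' actions and classes, but need not.

Each period, the agents in the \textbf{pool} of unmatched agents are grouped uniformly at random. All groups then play, and each agent observes her signal and decides whether to leave. Finally, each agent dies independently with probability $\eta\in(0,1)$ and is replaced by a newborn. A group continues if no member leaves or dies. Otherwise its survivors join the newborns in the next pool. New partners observe nothing about one another.

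\subsection{Steady States and Paths}

A \textbf{plan} describes conduct in one match. It specifies a first action and, after each finite sequence of own signals in that match, whether to leave and what to play next. The set $\Pl$ of plans is a countable product of finite sets, and hence a compact metric space. An agent's \textbf{record} lists her actions and signals in each completed match. A \textbf{strategy} maps records to distributions over plans. A \textbf{composition} $\beta$ is a finitely supported distribution over pairs of a class and a strategy, with class marginal $\nu$.

Suppose that new partners' classes and plans are independent draws from $P\in\Delta(K\times\Pl)$. For a class-$k$ agent who starts a match with plan $p$, let $D(k,p;P)\in[1,1/\eta]$ be its expected duration and $Y(k,p;P)$ her expected total payoff in it. For a strategy $\sigma$, define
\[
G(k,\sigma;P)=\sum_{t\ge1}\eta(1-\eta)^{t-1}\,\E[\text{payoff at age }t\mid\text{alive at age }t].
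\]
This is both normalized lifetime payoff and the cross-sectional average payoff of such agents. Their \textbf{entry flow} $F(k,\sigma;P)$ is the measure on $K\times\Pl$ that assigns to each set $\eta$ times the expected number of matches an agent starts with a class and plan in that set. Its total mass is the \textbf{entry rate}. A life is a succession of matches, so
\begin{equation}\label{eq:account}
\int D\,dF(k,\sigma;P)=1\qquad\text{and}\qquad\int Y\,dF(k,\sigma;P)=G(k,\sigma;P).
\end{equation}

\begin{definition}
The distribution $P$ is a \textbf{steady state} for $\beta$ if $\sum_{k,\sigma}\beta(k,\sigma)F(k,\sigma;P)=\rho P$ for some $\rho>0$.
\end{definition}

Here $\rho$ is the mass of the pool, and $\rho\le1$ by \eqref{eq:account}. We also consider nonstationary behavior. A \textbf{path} starts at date $1$ with a unit mass of newborns and adds a mass $\eta$ of newborns at each later date. Every cohort may have a different composition. The pool at each date is determined recursively by the earlier pools.

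\subsection{Stable Payoffs}

Members of a new group are independent draws from the same pool. Hence, in a steady state and at every date of a path, the classes, strategies, and actions of a random agent and her partners have an exchangeable joint distribution. Call $g\in\mathbb{R}^K$ \textbf{feasible} if $g_k=\E_\mu[\pi_1\mid k_1=k]$ for all $k$, for some exchangeable $\mu\in\Delta((K\times A)^n)$ with class marginal $\nu$. The vector of class-average payoffs is always feasible.

\begin{definition}
A vector $g\in[0,1]^K$ is \textbf{$\varepsilon$-stable} if there are no $\bk\in K^n$ and $\alpha\in\Delta(A^n)$ such that $\pi_i(\bk,\alpha)>g_{k_i}+\varepsilon$ for every $i$.
\end{definition}

The blocking agreement $\alpha$ need not be an equilibrium of the material game. With a single class, the game is \textbf{symmetric}, and we write
\[
v^*=\max_{\ba\in A^n}\frac1n\sum_{i=1}^n\pi_i(\ba).
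\]
By exchangeability, the population's average payoff never exceeds $v^*$. A uniformly random permutation of a maximizer gives every member $v^*$. Thus $g$ is $\varepsilon$-stable exactly when $g\ge v^*-\varepsilon$.

\section{A Rule That Secures Stable Payoffs}\label{sec:rule}

Let $h_t=\ln(t+2)$. For a given agent, let $y_t$ be her payoff at age $t$. Let $e_t=1$ if she starts a new match at age $t$, and $e_t=0$ otherwise.

\begin{definition}\label{def:learner}
A \textbf{learner} uses the following strategy $\sigma^*$.
\begin{itemize}
\item[(i)] At the start of each match, she draws a length $\ell\ge1$ with probability $2^{-\ell}$ and then a word uniformly from $A^\ell$. She repeats this word throughout the match.
\item[(ii)] Her aspiration starts at $z_0=0$. At age $t$, it is the point $z_t$ of $[0,1]$ nearest to
\[
z_{t-1}+\frac{h_t}{t}\,(1-h_t^2e_t).
\]
\item[(iii)] She leaves a match that began at age $t'$ at the first age $t$ with $\sum_{r=t'}^{t}(z_r-y_r)>h_{t'}$.
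\end{itemize}
\end{definition}

The rule depends on the environment only through the action set. Write $G^*_k=G(k,\sigma^*;P)$ for the payoff of class-$k$ learners in a steady state. On a path of a symmetric game, write $G^*(j)$ and $\bar G(j)$ for the average payoffs of learners and of all agents at date $j$, with $G^*(j)=0$ if there are no learners.

\begin{theorem}\label{thm:rule}
For every $\varepsilon>0$ there is $\bar\eta>0$, depending only on $\varepsilon$, $n$, and $|A|$, such that the following hold whenever $\eta<\bar\eta$ and $x\in(0,1]$ satisfies
\begin{equation}\label{eq:mass}
x^{n-1}\ge\eta\,\bigl(\ln(1/\eta)\bigr)^{2n+6}.
\end{equation}
\begin{itemize}
\item[(i)] Take any steady state and any $\bk$ such that each of $k_1,\dots,k_n$ contains a mass of at least $x$ of learners. For every $\alpha\in\Delta(A^n)$, some $i$ has $G^*_{k_i}\ge\pi_i(\bk,\alpha)-\varepsilon$.
\item[(ii)] In a symmetric game, take any path on which the mass of learners is at least $x$ at all sufficiently late dates. Then
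\[
\liminf_{J\to\infty}\frac1J\sum_{j=1}^JG^*(j)\ge v^*-\varepsilon.
\]
\end{itemize}
No restriction is placed on the strategies of the other agents.
\end{theorem}

In a steady state of a symmetric game with a mass $x<1$ of learners, the learners therefore earn at least $v^*-\varepsilon$, and the others at most $v^*+\varepsilon x/(1-x)$ on average. As $\eta\to0$, this is dominance against every competitor and at every population share.

The proof has two parts. The first concerns one learner and holds for every sequence of events she might face. Her exit rule limits how far she falls behind her aspiration in any match. Moreover, her aspiration drifts upward, so it can be kept low only by repeated breakups. Anyone who holds her payoff down must therefore send her back to the pool often, and with a low aspiration.

The second part shows that this cannot happen to many learners. If it did, they would often meet one another. With a probability independent of $\eta$, their routines would fit together and pay each more than she asks. Such groups last so long that they would contain more learners than exist. A learner never needs to determine whether her partners are learners: a partner who keeps her satisfied serves equally well.

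Both the exit option and a critical mass are needed. In a symmetric game, let $\underline v=\min_b\max_a\pi_1(a,b,\dots,b)$.

\begin{proposition}\label{prop:limits}
Suppose that a mass $x$ uses an arbitrary strategy $\sigma$ in a symmetric game. There is a strategy for the remaining agents such that, in every steady state, $\sigma$ earns at most
\begin{itemize}
\item[(i)] $\underline v+(n-1)x$, if voluntary separation is forbidden;
\item[(ii)] $\underline v+(n-1)x+x^{n-1}/\eta$, if it is allowed.
\end{itemize}
\end{proposition}

In the prisoners' dilemma and in public goods games, $\underline v<v^*$. No strategy then secures $v^*$ if $x^{n-1}/\eta\to0$, even one tailored to the game. Condition \eqref{eq:mass} is thus sharp up to its logarithmic factor.

\section{Equilibrium under Partner Choice}\label{sec:eq}

Suppose now that each class contains a given mass of \textbf{optimizers}, who maximize expected lifetime payoff. The other agents use finitely many fixed strategies, with given masses. Let $U_k(P)=\sup_\sigma G(k,\sigma;P)$.

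\begin{definition}
A \textbf{steady-state equilibrium} consists of strategies for the optimizers and a steady state $P$ for the resulting composition in which every class-$k$ optimizer earns $U_k(P)$.
\end{definition}

This is a Nash requirement, so the bounds below also apply to any refinement.

\begin{theorem}\label{thm:eq}
\leavevmode
\begin{itemize}
\item[(i)] A steady-state equilibrium exists for every $\eta$ and every specification of masses and fixed strategies.
\end{itemize}
Let $\varepsilon$, $\eta$, and $x$ be as in Theorem~\ref{thm:rule}.
\begin{itemize}
\item[(ii)] If every class contains a mass of at least $x$ of learners, then $(U_k(P))_{k\in K}$ is $\varepsilon$-stable in every steady-state equilibrium. If, in addition, all agents are learners or optimizers, then class-average payoffs are feasible and $\varepsilon$-stable.
\item[(iii)] In a symmetric game, take any path on which a fraction $x$ of each cohort are learners and the rest maximize lifetime payoff given the path. Then $\liminf_{J}\frac1J\sum_{j\le J}\bar G(j)\ge v^*-\varepsilon$.
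\end{itemize}
\end{theorem}

Without learners, repeating any symmetric Nash equilibrium of a symmetric material game is an equilibrium. With pairwise matching, a mass of learners only slightly larger than the death rate eliminates every equilibrium that is not nearly efficient. Adding other programmed types cannot lower the optimizers' guarantee.

\begin{example}
Two partners privately choose whether to work. Their project succeeds with probability $(1+w)/4$, where $w$ is the number who work. Success pays each partner $1$, and work costs $3/8$; rescale payoffs to $[0,1]$. Shirking is dominant, and joint work is efficient. With fixed partners, perfect public equilibria of games of this kind stay bounded away from efficiency however patient the players are (Radner, Myerson, and Maskin, 1986). With partner choice, long lives, and a trace of learners, nearly everyone works in every steady-state equilibrium.
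\end{example}

\begin{example}
Let $W(\bk)$ be the maximal total payoff of a group with classes $\bk$. Suppose that actions include transfers, so that every nonnegative division of $W(\bk)$ is achieved by some $\alpha$. An $\varepsilon$-stable $g$ then satisfies $\sum_ig_{k_i}\ge W(\bk)-n\varepsilon$ for every $\bk$. Averaging this inequality under any feasible $\mu$ shows that $\sum_k\nu_kg_k$ is at least the maximal feasible average payoff minus $\varepsilon$. In a population of learners and optimizers, equilibrium payoffs therefore approach the core of the assignment game. This holds even though classes and actions may be hidden and no transfer is enforceable.\footnote{Without transfers or symmetry, stability here is a property of expected payoffs. It does not imply that the matching is deterministic or Pareto efficient among lotteries; compare Lauermann and N\"oldeke (2014).}
\end{example}

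\section{Preference Evolution with Private Types}\label{sec:pref}

We now turn to the material games of Wang and Wu (2026). The game is symmetric, $n=2$, and an agent's signal is the action pair in her match. Her material payoff is $\pi(a,a')\in[0,1]$, with her own action listed first. A pair is \textbf{efficient} if $\pi(a,a')+\pi(a',a)=2v^*$.

A \textbf{preference type} is a utility function $u:A^2\to\mathbb{R}$, scaled to take values in $[0,1]$. Write $u(\alpha)$ and $\pi(\alpha)$ for expectations under $\alpha\in\Delta(A^2)$, and let
\[
v_u=\max_{a,a'}\tfrac12\,[u(a,a')+u(a',a)].
\]

\subsection{Evolutionary Dominance}

Type $u$ has mass $\chi\in(0,1)$. A fraction $\xi\in(0,1)$ of its members are learners, who apply Definition~\ref{def:learner} to their utility. The rest are optimizers of lifetime utility. The fraction $\xi$ may be arbitrarily small; it replaces the assumption that blocking pairs form. The remaining agents are \textbf{competitors} and may use any strategies, which covers every competing preference type.

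An \textbf{equilibrium sequence} is a sequence of steady states, with $\chi$ and $\xi$ fixed and $\eta\to0$, along which the optimizers' gain from deviating tends to zero. The strategies of optimizers and competitors may vary along the sequence. Let $G_u$ and $G_\tau$ be the average \emph{material} payoffs of type $u$ and of the competitors.

\begin{definition}
Type $u$ is \textbf{evolutionarily dominant} if $\liminf(G_u-G_\tau)\ge0$ along every equilibrium sequence, for all $\chi,\xi\in(0,1)$.
\end{definition}

\begin{theorem}\label{thm:pref}
Suppose that $\pi$ is not constant. The following are equivalent.
\begin{itemize}
\item[(i)] Type $u$ is evolutionarily dominant.
\item[(ii)] Every $\alpha\in\Delta(A^2)$ with $u(\alpha)\ge v_u$ has $\pi(\alpha)\ge v^*$.
\item[(iii)] Up to a positive affine transformation, $u=\pi-\psi$, where $\psi\ge0$ and $\psi(a^*,a^\dagger)=\psi(a^\dagger,a^*)=0$ for some efficient pair $(a^*,a^\dagger)$.
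\end{itemize}
\end{theorem}

The function $\psi$ can be read as guilt, anger, or distaste for inequality. Evolution leaves such feelings unrestricted in size, but imposes two conditions on them. They must not make any outcome feel better than its material payoff warrants, and they must leave some efficient way of taking turns free of cost.

For sufficiency, Theorem~\ref{thm:rule} gives the type a utility of at least $v_u$ in the limit, and (ii) converts this into fitness. For necessity, we construct competitors who offer the type a relationship that it likes and that pays less than $v^*$. Most competitors meanwhile play efficiently among themselves.

\begin{example}
Theorem~\ref{thm:pref} classifies the standard types.
\begin{itemize}
\item[(i)] The selfish type has $\psi=0$ and is dominant in every game.
\item[(ii)] The morally constrained selfish type values $\pi$ on efficient pairs and $0$ elsewhere. It has $\psi=\pi$ on inefficient pairs and $\psi=0$ on efficient ones, and is dominant in every game.
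\item[(iii)] An altruist has $u(a,a')=\pi(a,a')+b\,\pi(a',a)$. For $0<b<1$, take $\psi(a,a')=\frac{b}{1-b}[2v^*-\pi(a,a')-\pi(a',a)]$. This type is dominant in every game.
\item[(iv)] The efficient type has $b=1$. By condition (ii) of the theorem, it is dominant exactly when every efficient pair divides payoffs equally.
\end{itemize}
The last conclusion agrees with the static model. The first three differ from it (Wang and Wu, 2026, Propositions 4 and 5 and Remark 2). In the static model, a type needs efficient play to be a one-shot equilibrium, and it may fear that outsiders will join a deviation. Here the prospect of a breakup disciplines play, and a bad partner can impose only a limited loss.
\end{example}

\begin{remark}
When (ii) fails, the proof gives a strict payoff gap for all sufficiently small $\chi$ and $\xi$, so the gap is not caused by the learners' mistakes. If $\max u>v_u$, the gap arises along every equilibrium sequence against the competitors we construct, including exact equilibria. Approximate optimality is needed only in the case $\max u=v_u$.
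\end{remark}

\subsection{Parochialism}

The parochial efficient type has utility $\frac12[\pi(a,a')+\pi(a',a)]$ with a partner of its own type and $0$ otherwise. Its utility depends on more than actions, so Theorem~\ref{thm:pref} does not cover it. If signals also reveal the partner's type, its learners can apply the rule to their utility. If not, they must apply it to some observable payoff instead. Dominance is otherwise defined as before. Consider in particular the prisoners' dilemma of Wang and Wu (2026, Example 5), with payoffs in units of $1/5$:
\begin{center}
\begin{tabular}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{$\mathsf C$}&\multicolumn{1}{c}{$\mathsf D$}\\\cline{2-3}
$\mathsf C$&$4,4$&$1,5$\\\cline{2-3}
$\mathsf D$&$5,1$&$3,3$\\\cline{2-3}
\end{tabular}
\end{center}

\begin{proposition}\label{prop:paroch}
\leavevmode
\begin{itemize}
\item[(i)] If signals reveal the partner's type, the parochial efficient type is evolutionarily dominant in every game.
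\item[(ii)] If signals reveal only actions, it is not evolutionarily dominant in this prisoners' dilemma, whichever observable payoff its learners use.
\end{itemize}
\end{proposition}

A parochial agent will pay to be sure of her partner's identity. If outsiders copy the ways in which her type reaches cooperation, she prefers an inefficient convention that only her own type follows. An agent who cares only about outcomes has no such reason to avoid a good imitator.

\section{Selection Dynamics}\label{sec:sel}

Comparing steady states presumes that behavior settles before selection acts. We now drop this presumption. Consider any symmetric game from Section~\ref{sec:model}, with arbitrary $n$ and signals.

With probability $1-\kappa$, a newborn at date $j+1$ inherits the strategy of an agent alive at date $j$. That agent is drawn with weight $1+y-\bar G(j)$, where $y$ is her current payoff. These weights are nonnegative and average to one. With probability $\kappa$, the newborn is a mutant. A mutant is a learner with probability at least $\zeta$, and mutations are otherwise arbitrary. The mass $x_j$ of learners then satisfies
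\begin{equation}\label{eq:sel}
x_{j+1}\ge(1-\eta)x_j+\eta(1-\kappa)x_j\bigl[1+G^*(j)-\bar G(j)\bigr]+\eta\kappa\zeta .
\end{equation}

\begin{theorem}\label{thm:sel}
Fix $\varepsilon>0$ and $\kappa,\zeta\in(0,1)$. For all sufficiently small $\eta$, every path satisfying \eqref{eq:sel} has
\[
\liminf_{J\to\infty}\frac1J\sum_{j=1}^J\bar G(j)\ge v^*-2\kappa-\varepsilon .
\]
\end{theorem}

Since $\bar G(j)\le v^*$ at every date, the long-run frequency of dates with $\bar G(j)\le v^*-d$ is at most $(2\kappa+\varepsilon)/d$. The theorem does not assert that the composition converges or that learners take over. Strategies may replace one another forever. But if the population were inefficient for a substantial share of the time, the mass of learners would grow without bound.

\section{Concluding Remarks}

The option to leave a partner allows a small group of simple learners to secure efficient payoffs in any symmetric game. Others can imitate them, and selection can multiply them. Efficiency follows in every equilibrium and along every selection path, without observable types, communication, or a preference for one's own kind.

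The results are asymptotic, and the rule was chosen to work in every game rather than to converge quickly. The best attainable rate is open. So is the stability of nonstationary equilibria with several classes, where the classes that could block might be kept in the pool at different times. Finally, when many payoff vectors are stable, our argument does not say which is selected.

\section*{References}
{\small\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item Adachi, H. (2003): ``A Search Model of Two-Sided Matching under Nontransferable Utility,'' \emph{Journal of Economic Theory}, 113.
\item Aktipis, C. A. (2004): ``Know When to Walk Away: Contingent Movement and the Evolution of Cooperation,'' \emph{Journal of Theoretical Biology}, 231.
\item Alger, I., and J. W. Weibull (2013): ``Homo Moralis: Preference Evolution under Incomplete Information and Assortative Matching,'' \emph{Econometrica}, 81.
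\item Arieli, I., and Y. Babichenko (2012): ``Average Testing and Pareto Efficiency,'' \emph{Journal of Economic Theory}, 147.
\item Atakan, A., and M. Ekmekci (2014): ``Bargaining and Reputation in Search Markets,'' \emph{Review of Economic Studies}, 81.
\item Aumann, R., and S. Sorin (1989): ``Cooperation and Bounded Recall,'' \emph{Games and Economic Behavior}, 1.
\item Cripps, M., and J. Thomas (1997): ``Reputation and Perfection in Repeated Common Interest Games,'' \emph{Games and Economic Behavior}, 18.
\item Dekel, E., J. Ely, and O. Yilankaya (2007): ``Evolution of Preferences,'' \emph{Review of Economic Studies}, 74.
\item Fudenberg, D., and D. Levine (1989): ``Reputation and Equilibrium Selection in Games with a Patient Player,'' \emph{Econometrica}, 57.
\item Fujiwara-Greve, T., and M. Okuno-Fujiwara (2009): ``Voluntarily Separable Repeated Prisoner's Dilemma,'' \emph{Review of Economic Studies}, 76.
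\item Ghosh, P., and D. Ray (1996): ``Cooperation in Community Interaction without Information Flows,'' \emph{Review of Economic Studies}, 63.
\item Glicksberg, I. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3.
\item Graser, C., T. Fujiwara-Greve, J. Garc\'ia, and M. van Veelen (2025): ``Repeated Games with Partner Choice,'' \emph{PLOS Computational Biology}, 21.
\item G\"uth, W., and M. Yaari (1992): ``An Evolutionary Approach to Explain Reciprocal Behavior in a Simple Strategic Game,'' in \emph{Explaining Process and Change}, ed. U. Witt.
\item Hoeffding, W. (1963): ``Probability Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American Statistical Association}, 58.
\item Izquierdo, L. R., S. S. Izquierdo, and F. Vega-Redondo (2014): ``Leave and Let Leave: A Sufficient Condition to Explain the Evolutionary Emergence of Cooperation,'' \emph{Journal of Economic Dynamics and Control}, 46.
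\item Izquierdo, S. S., and L. R. Izquierdo (2025): ``Conventions in Repeated Games with Endogenous Separation,'' working paper.
\item Karandikar, R., D. Mookherjee, D. Ray, and F. Vega-Redondo (1998): ``Evolving Aspirations and Cooperation,'' \emph{Journal of Economic Theory}, 80.
\item Kreps, D., P. Milgrom, J. Roberts, and R. Wilson (1982): ``Rational Cooperation in the Finitely Repeated Prisoners' Dilemma,'' \emph{Journal of Economic Theory}, 27.
\item Lauermann, S., and G. N\"oldeke (2014): ``Stable Marriages and Search Frictions,'' \emph{Journal of Economic Theory}, 151.
\item Marden, J., H. P. Young, and L. Pao (2014): ``Achieving Pareto Optimality through Distributed Learning,'' \emph{SIAM Journal on Control and Optimization}, 52.
\item Nax, H., and B. Pradelski (2015): ``Evolutionary Dynamics and Equitable Core Selection in Assignment Games,'' \emph{International Journal of Game Theory}, 44.
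\item Ok, E., and F. Vega-Redondo (2001): ``On the Evolution of Individualistic Preferences: An Incomplete Information Scenario,'' \emph{Journal of Economic Theory}, 97.
\item Radner, R. (1981): ``Monitoring Cooperative Agreements in a Repeated Principal-Agent Relationship,'' \emph{Econometrica}, 49.
\item Radner, R., R. Myerson, and E. Maskin (1986): ``An Example of a Repeated Partnership Game with Discounting and with Uniformly Inefficient Equilibria,'' \emph{Review of Economic Studies}, 53.
\item Rob, R., and H. Yang (2010): ``Long-Term Relationships as Safeguards,'' \emph{Economic Theory}, 43.
\item Robson, A. (1990): ``Efficiency in Evolutionary Games: Darwin, Nash and the Secret Handshake,'' \emph{Journal of Theoretical Biology}, 144.
\item Shah, V., B. Ferguson, and J. Marden (2024): ``Trial-and-Error Learning in Decentralized Matching Markets,'' arXiv:2411.02377.
\item Sugaya, T., and A. Wolitzky (2020): ``A Few Bad Apples Spoil the Barrel: An Anti-Folk Theorem for Anonymous Repeated Games with Incomplete Information,'' \emph{American Economic Review}, 110.
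\item Wang, Z., and J. Wu (2026): ``Preference Evolution under Partner Choice,'' arXiv:2304.11504, version of August 16, 2026.
\end{list}}

\appendix
\section{Omitted Proofs}

\subsection{Proofs for Section~\ref{sec:rule}: The Rule}

\subsubsection{Proof of Theorem~\ref{thm:rule}}

We follow an individual learner as if she never died. Her death is independent of everything before it, so this gives the correct distribution at each age conditional on reaching that age.

Fix $c\in[0,1]$. An entry into a new match at age $t$ is \textbf{$c$-modest} if $z_t\le c$. Let $m_t=e_t\one\{z_t\le c\}$.

\begin{lemma}\label{lem:path}
For every realization and every $T\ge1$,
\[
\sum_{t=1}^T(y_t-c+R_t)\ge0,\qquad\text{where }R_t=\frac5{h_t}+3h_t^2m_t .
\]
\end{lemma}

\begin{proof}
We have $h_t>1$. The sequence $t/h_t^2$ is increasing, because $\ln v-2+4/v\ge\ln4-1>0$ for all $v>0$. Hence $t/h_t$ is increasing too. Let $B=\sum_{t\le T}1/h_t$, so that $T/h_T^2\le T/h_T\le B$. For positive increasing weights $w_t$ and numbers $f_0,\dots,f_T\in[0,1]$, summation by parts gives
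\begin{equation}\label{eq:abel}
\Bigl|\sum_{t=1}^Tw_t(f_t-f_{t-1})\Bigr|\le w_T .
\end{equation}

First, in a match begun at age $t'$, the running sum of $z-y$ never exceeds $h_{t'}+1\le2h_{t'}$. Adding over matches,
\begin{equation}\label{eq:a}
\sum_{t\le T}(z_t-y_t)\le2\sum_{t\le T}h_te_t .
\end{equation}

Second, we bound the entries that are not modest. At such an entry $z_t>0$, so the aspiration is not truncated from below. At all ages, $z_t-z_{t-1}\le h_t/t$. Therefore $(t/h_t)(z_t-z_{t-1})\le1-h_t^2(e_t-m_t)$ for every $t$. Dividing by $h_t$, summing, and using \eqref{eq:abel},
\begin{equation}\label{eq:b}
\sum_{t\le T}h_t(e_t-m_t)\le B+T/h_T^2\le2B .
\end{equation}

Third, we bound the time spent with a low aspiration. With $f_t=\min\{z_t,c\}$, we claim that
\[
\one\{z_t<c\}\le\frac t{h_t}(f_t-f_{t-1})+h_t^2m_t .
\]
If $z_t\ge c$, this holds because $f_t=c\ge f_{t-1}$. If $z_t<c$, then $m_t=e_t$ and the aspiration is not truncated from above. Hence $f_t-f_{t-1}\ge z_t-z_{t-1}\ge(h_t/t)(1-h_t^2m_t)$, as claimed. By \eqref{eq:abel},
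\begin{equation}\label{eq:c}
\sum_{t\le T}\one\{z_t<c\}\le B+\sum_{t\le T}h_t^2m_t .
\end{equation}
Since $z_t\ge c-\one\{z_t<c\}$, inequalities \eqref{eq:a}--\eqref{eq:c} give $\sum_{t\le T}y_t\ge cT-5B-3\sum_{t\le T}h_t^2m_t$.
\end{proof}

We now fix the parameters:
\begin{gather*}
\delta=\varepsilon/4,\qquad\ell=\lceil|A|^n/\delta\rceil,\qquad q=(2|A|)^{-\ell},\\
H=\ln(1/\eta),\qquad t_0=\frac1{\eta H^3},\qquad L=\Bigl\lfloor\frac1{\eta H^5}\Bigr\rfloor,\qquad\Lambda=\Bigl(\frac4{q^nx^{n-1}L}\Bigr)^{1/n}.
\end{gather*}
A learner draws any given word of length $\ell$ with probability $q$. An entry is \textbf{mature} if it occurs at an age of at least $t_0$. In this proof, ``small $\eta$'' and $o(1)$ refer to $\eta\to0$, with bounds that depend only on $\varepsilon$, $n$, and $|A|$.

For small $\eta$, condition \eqref{eq:mass} gives $x\ge\eta$ and $x^{n-1}L\ge H^{2n+1}/2$. Hence $H^2\Lambda=o(1)$. Also, $h_{t_0}=\ln(t_0+2)$ tends to infinity and is at most $H$, and $h_t\le3H$ for $t\le\eta^{-2}$. It follows that
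\begin{equation}\label{eq:R}
R_t\le\frac5{h_{t_0}}+27H^2m_t\one\{t\ge t_0\}+8H^2\one\{t<t_0\}+3h_t^2\one\{t>\eta^{-2}\}.
\end{equation}
The last term will be negligible because
\begin{equation}\label{eq:tail}
\frac1\eta\sum_{t>\eta^{-2}}3h_t^2(1-\eta)^{t-1}=o(1).
\end{equation}

Fix $\bk$ and $\alpha$, and let $c_i=\pi_i(\bk,\alpha)-3\delta$. We may assume that every $c_i\ge0$, since otherwise the conclusion follows from nonnegativity of payoffs. Round $\alpha$ to a distribution whose probabilities are multiples of $1/\ell$, changing each by at most $1/\ell$. Listing action profiles with these frequencies gives words $w^1,\dots,w^n\in A^\ell$. When they are played together, member $i$ has an average expected payoff of at least $c_i+2\delta$ over each cycle.

\begin{lemma}\label{lem:last}
Suppose that, for each $i$, member $i$ of a new group is a class-$k_i$ learner who makes a mature $c_i$-modest entry and draws $w^i$. For small $\eta$, the group lasts at least $L$ periods with probability at least $1/2$.
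\end{lemma}

\begin{proof}
At ages $t\ge t_0$, an aspiration rises by at most $h_t/t\le\eta H^4$ per period. During the first $L$ periods, member $i$'s aspiration thus stays below $c_i+1/H\le c_i+\delta$.

Imagine that the words are played forever. Member $i$'s payoffs are independent across periods, and their expected sum over the first $r$ periods is at least $r(c_i+2\delta)-\ell$. Let $b=h_{t_0}-\ell$, which is positive for small $\eta$. For her to leave after period $r\le L$, this sum must fall short of its expectation by more than $b+\delta r$. By Hoeffding (1963), a sum of $r$ independent $[0,1]$-valued variables falls short of its mean by $s$ with probability at most $\exp(-2s^2/r)$. The probability that some member leaves within $L$ periods is therefore at most
\[
n\sum_{r\ge1}\exp(-4b\delta-2\delta^2r)\le\frac{n\exp(-4b\delta)}{2\delta^2}=o(1).
\]
The probability that some member dies within $L$ periods is at most $n\eta L=o(1)$.
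\end{proof}

\emph{Part (i).} Let $\lambda_i$ be the fraction of class-$k_i$ learners who make a mature $c_i$-modest entry in a given period. Take expectations in Lemma~\ref{lem:path}, with $T$ the learner's lifetime, and multiply by $\eta$. Ages below $t_0$ have total weight at most $\eta t_0=H^{-3}$. By \eqref{eq:R} and \eqref{eq:tail},
\begin{equation}\label{eq:G}
G^*_{k_i}\ge c_i-27H^2\lambda_i-o(1).
\end{equation}
The pool has mass at most one. A random partner therefore fits the description of member $i$ in Lemma~\ref{lem:last} with probability at least $qx\lambda_i$. The fraction of their time that class-$k_1$ learners spend in the groups of that lemma cannot exceed one. Thus, by \eqref{eq:account},
\[
q\lambda_1\prod_{i=2}^n(qx\lambda_i)\cdot\frac L2\le1 .
\]
Hence $\lambda_i\le\Lambda$ for some $i$. For this $i$, \eqref{eq:G} gives $G^*_{k_i}\ge c_i-o(1)\ge\pi_i(\bk,\alpha)-\varepsilon$ for small $\eta$.

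\medskip
\emph{Part (ii).} Choose $\alpha$ that gives every member $v^*$, so that every $c_i$ equals $c=v^*-3\delta$. Let $x_j$ be the mass of learners at date $j$, and let $b_j=x_j-(1-\eta)x_{j-1}$ be the mass born at that date. Sums over dates start when learners first appear. Terms $O(1)$ may depend on $\eta$ and the path, but not on $J$.

The share of cohort $i$ among the learners at date $j\ge i$ is $\omega_{ij}=b_i(1-\eta)^{j-i}/x_j$. It is nonincreasing in $j$, because $x_{j+1}\ge(1-\eta)x_j$. A sequence with nonnegative partial sums has a nonnegative sum under any nonnegative nonincreasing weights. Applying this to Lemma~\ref{lem:path} and adding over cohorts gives
\begin{equation}\label{eq:cohort}
\sum_{j\le J}G^*(j)\ge cJ-\sum_{j\le J}\sum_{i\le j}\omega_{ij}\,\E_i[R_{j-i+1}]-O(1),
\end{equation}
where $\E_i$ refers to a learner born at date $i$. We bound the contributions of the four terms in \eqref{eq:R}.

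The first term contributes $o(1)J$. At late dates $\omega_{ij}\le(1-\eta)^{j-i}/\eta$, so the fourth contributes $o(1)J+O(1)$ by \eqref{eq:tail}. For the third, every cohort after the first satisfies
\[
\omega_{ii}=1-\frac{(1-\eta)x_{i-1}}{x_i}\le\ln\frac{x_i}{(1-\eta)x_{i-1}}\le\ln\frac{x_i}{x_{i-1}}+2\eta .
\]
Thus $\sum_{i\le J}\omega_{ii}\le2\eta J+O(1)$. The third term contributes at most $8H^2t_0\sum_{i\le J}\omega_{ii}\le16J/H+O(1)$.

The second term contributes $27H^2\sum_{j\le J}\lambda(j)$, where $\lambda(j)$ is the fraction of learners who make a mature $c$-modest entry at date $j$. Take a block $I$ of $L$ consecutive dates on which $x_j\ge x$. For $j\in I$, let
\[
Z_j=\frac{q^n}2\sum_{j'\in I,\;j'\le j}\bigl(x_{j'}\lambda(j')\bigr)^n,
\]
with $Z=0$ just before the block. By Lemma~\ref{lem:last}, a mass of at least $\frac12(qx_{j'}\lambda(j'))^n$ of learners start a match at date $j'$ that lasts through the end of $I$. Different dates $j'$ give disjoint sets of learners. Hence $Z_j\le x_j$, and
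\[
\frac{q^n}2\sum_{j\in I}\lambda(j)^n=\sum_{j\in I}\frac{Z_j-Z_{j-1}}{x_j^n}\le\sum_{j\in I}\frac{Z_j-Z_{j-1}}{\max\{x,Z_j\}^n}\le\int_0^\infty\frac{dZ}{\max\{x,Z\}^n}\le\frac2{x^{n-1}}.
\]
By Jensen's inequality, the average of $\lambda(j)$ over $I$ is at most $\Lambda$. The second term therefore contributes at most $27H^2\Lambda J+O(1)$. Dividing \eqref{eq:cohort} by $J$ shows that the lower limit is at least $c-o(1)$, which exceeds $v^*-\varepsilon$ for small $\eta$. \qed

\subsubsection{Proof of Proposition~\ref{prop:limits}}

Let the other agents always play an action $b$ that attains $\underline v$, and leave after one period if allowed.

(i) The duration of a match is independent of its members' strategies. Users of $\sigma$ thus form a share $x$ of the pool, and each has another user among her partners at most a fraction $(n-1)x$ of the time. At all other times her expected payoff is at most $\underline v$.

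(ii) The other agents have entry rate one, so users of $\sigma$ form a share of at most $x$ of the pool. Consider a new match of such a user. If no partner uses $\sigma$, it lasts one period and pays at most $\underline v$ in expectation. If some but not all do, which has probability at most $(n-1)x$, it lasts one period. If all do, which has probability at most $x^{n-1}$, its expected duration is at most $1/\eta$. Hence $Y-\underline vD\le(n-1)x+x^{n-1}/\eta$ for every plan. The entry rate is at most one, so \eqref{eq:account} gives the bound. \qed

\subsection{Proofs for Section~\ref{sec:eq}: Equilibrium}

\subsubsection{Proof of Theorem~\ref{thm:eq}}

(i) Give measures on $K\times\Pl$ the weak topology. The first $T$ periods of a match depend on finitely many coordinates of each plan. Their contributions to $D$ and $Y$ are therefore locally constant in $p$ and polynomial in the $P$-probabilities of finitely many sets that are both open and closed. Later periods contribute at most $(1-\eta)^T/\eta$. Hence $D$ and $Y$ are jointly continuous in $(p,P)$.

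There are finitely many records at each age, and the probability of reaching each is likewise continuous in $P$. Ages above $T$ contribute mass at most $(1-\eta)^T$ to an entry flow. Thus $F(k,\sigma;P)$ is continuous in $P$ for every fixed $\sigma$.

By \eqref{eq:account}, $U_k(P)=\max_pY(k,p;P)/D(k,p;P)$, and this value is attained by using a maximizing plan in every match. In particular, $U_k$ is continuous. Let $\mathcal F_k(P)$ be the set of nonnegative measures $F_k$ on $\{k\}\times\Pl$ with
\[
\int D\,dF_k=1\qquad\text{and}\qquad\int Y\,dF_k=U_k(P).
\]
This set is nonempty and convex, its members have mass in $[\eta,1]$, and the correspondence $\mathcal F_k$ has a closed graph. Each $F_k\in\mathcal F_k(P)$ is the entry flow of an optimal strategy. Indeed, drawing a plan independently in every match from the normalization of $F_k$ gives a flow proportional to $F_k$, and \eqref{eq:account} makes the factor one.

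Let $o_k$ be the mass of class-$k$ optimizers, and let $F^0(P)$ be the total entry flow of all other agents. Define $\Psi(P)$ to be the set of normalizations of the measures $F^0(P)+\sum_ko_kF_k$ with $F_k\in\mathcal F_k(P)$. These measures have mass in $[\eta,1]$, so $\Psi$ has a closed graph. Its values are convex, because a convex combination of two normalized measures is the normalization of a convex combination of the original ones.

A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with a closed graph and nonempty convex values, has a fixed point (Glicksberg, 1952). A fixed point of $\Psi$ gives a steady-state equilibrium. Taking every $o_k=0$ shows also that every composition has a steady state.

(ii) Every optimizer can use $\sigma^*$, so $U_k(P)\ge G^*_k$. By Theorem~\ref{thm:rule}(i), $(G^*_k)_k$ is $\varepsilon$-stable, and so is any larger payoff vector. If all agents are learners or optimizers, each class average is at least $G^*_k$. Feasibility was noted in Section~\ref{sec:model}.

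(iii) Each cohort's average lifetime payoff is at least that of its learners. Add these inequalities over the cohorts born by date $J$, weighted by cohort size. Together these cohorts earn at most $1/\eta$ after date $J$. Since learners are the same fraction of every cohort, $\sum_{j\le J}\bar G(j)+1/\eta\ge\sum_{j\le J}G^*(j)$. Now apply Theorem~\ref{thm:rule}(ii). \qed

\subsection{Proofs for Section~\ref{sec:pref}: Preference Evolution}

Call a match \textbf{permanent} if it can end only through death.

\begin{lemma}\label{lem:perm}
Suppose that, in a steady state with $n=2$, an agent draws her plan from the same distribution in every match.
\begin{itemize}
\item[(i)] If a new match is permanent with probability at least $q>0$, her entry rate is at most $2\eta/q$.
\item[(ii)] If a mass $w>0$ of agents use her strategy, and a match between two of them is permanent with probability at least $1/2$, their entry rate is at most $2\sqrt{\eta/w}$.
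\end{itemize}
\end{lemma}

\begin{proof}
A permanent match has expected duration at least $1/(2\eta)$, so (i) follows from \eqref{eq:account}. In (ii), if the entry rate is $\lambda$, these agents form a share of at least $w\lambda$ of the pool. Apply (i) with $q=w\lambda/2$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:pref}}

\emph{(iii) implies (ii).} Condition (ii) is invariant under positive affine transformations, so take $u=\pi-\psi$. Then $u\le\pi$ and $v_u=v^*$, which gives (ii).

\medskip
\emph{(ii) implies (iii).} The linear program $\min\{\pi(\alpha):\alpha\in\Delta(A^2),\ u(\alpha)\ge v_u\}$ is feasible and has value at least $v^*$. By duality, there is $r\ge0$ such that
\[
\pi(a,a')\ge v^*+r\,[u(a,a')-v_u]\qquad\text{for all }(a,a').
\]
If $r=0$, then $\pi\ge v^*$ everywhere, which by the definition of $v^*$ makes $\pi$ constant. So $r>0$. Let $\tilde u=v^*+r(u-v_u)$ and $\psi=\pi-\tilde u\ge0$. If $(a^*,a^\dagger)$ attains $v_u$, then
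\[
2v^*=\tilde u(a^*,a^\dagger)+\tilde u(a^\dagger,a^*)\le\pi(a^*,a^\dagger)+\pi(a^\dagger,a^*)\le2v^* .
\]
The pair is therefore efficient, and $\psi$ vanishes in both roles.

\medskip
\emph{(ii) implies (i).} Take an equilibrium sequence. Apply Theorem~\ref{thm:rule}(i) with $u$ as the payoff and $x=\chi\xi$. The learners obtain utility at least $v_u-o(1)$. So do the optimizers, who could imitate them. Let $\alpha_\eta$ be the distribution of action pairs experienced by type $u$. Every limit point $\alpha$ of these distributions has $u(\alpha)\ge v_u$, and hence $\pi(\alpha)\ge v^*$. Thus $\liminf G_u\ge v^*$. Since $\chi G_u+(1-\chi)G_\tau\le v^*$, we get $\limsup G_\tau\le v^*$.

\medskip
\emph{(i) implies (ii).} Suppose that some $\alpha$ has $u(\alpha)\ge v_u$ and $\pi(\alpha)<v^*$. We adjust $\alpha$ according to two cases.
\begin{itemize}
\item[] \emph{Case A: $\max u>v_u$.} Mix $\alpha$ slightly with a maximizer of $u$ and take a rational approximation. We may then assume that $\alpha$ is rational, $\pi(\alpha)<v^*$, and $g=u(\alpha)-v_u>0$.
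\item[] \emph{Case B: $\max u=v_u$.} Here $\alpha$ is supported on maximizers of $u$. We may assume that it is a point mass on one of them, with $\pi(\alpha)<v^*$.
\end{itemize}
Let $\bc$ be a sequence of action pairs with an even period $\ell$ and frequencies $\alpha$. Let $\be$ alternate between an efficient pair and its reverse. A superscript $\top$ reverses every pair in a sequence. Since $\pi(\alpha)<v^*$, the sequence $\bc$ differs from $\be$ and $\be^\top$. Let $M=\lceil4\ell/g\rceil$ in Case A and $M=0$ in Case B. Let $\phi\in\Delta(A)$ be a symmetric Nash equilibrium of the game with payoff $u$. For every action $a$,
\begin{equation}\label{eq:nash}
u(a,\phi)\le u(\phi,\phi)\le v_u .
\end{equation}

For a sequence $\mathbf d=(a_r,a'_r)_{r\ge1}$ with period $\ell$, the \textbf{script} $\mathbf d$ is the following conduct in every match. During a \textbf{probation} of $M$ periods, play independent draws from $\phi$ and stay. In period $M+r$, play $a_r$, and leave if the partner does not play $a'_r$. A match between scripts $\mathbf d$ and $\mathbf d'$ is permanent if $\mathbf d'=\mathbf d^\top$, and otherwise ends within $M+\ell$ periods.

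Divide the periods after probation into blocks of length $\ell$. A block is \textbf{complete} if all of it is played and follows the script. Whoever the partner is, a script user spends at most $M+\ell$ periods of each match outside complete blocks. If her entry rate tends to zero, her action-pair frequencies therefore converge to those of the script.

Take $\chi<1/3$. Let a mass $2\chi$ of competitors be \textbf{lures}, who use script $\bc^\top$. Let the remaining $1-3\chi$ be \textbf{insiders}, who choose script $\be$ or $\be^\top$ with equal probability in each match.

\emph{Step 1: the competitors' payoff.} By Lemma~\ref{lem:perm}(ii), the insiders' entry rate tends to zero. Their material payoff thus tends to $v^*$, and
\begin{equation}\label{eq:tau}
\liminf G_\tau\ge\frac{1-3\chi}{1-\chi}\,v^* .
\end{equation}

\emph{Step 2: if $\bc\ne\bc^\top$, a user of script $\bc$ has frequencies tending to $\alpha$, whatever the other type-$u$ agents do.} A match between a lure and any competitor ends within $M+\ell$ periods. At most a mass $\chi$ of lures are matched with type $u$, so at least a mass $\chi$ are in these short matches. The lures' total entry flow, and hence their share of the pool, is at least $\chi/(M+\ell)$. A match between script $\bc$ and a lure is permanent, so Lemma~\ref{lem:perm}(i) proves the claim.

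\emph{Step 3: Case B.} Let all optimizers use script $\bc$, and take any steady state for each $\eta$. Their frequencies tend to $\alpha$, by Step 2 if $\bc\ne\bc^\top$ and by Lemma~\ref{lem:perm}(ii) otherwise. Their utility tends to $\max u$, so this is an equilibrium sequence. Along it, $\limsup G_u\le\pi(\alpha)+\xi$.

\emph{Step 4: Case A.} Take any equilibrium sequence against these competitors; one exists by Theorem~\ref{thm:eq}(i). Since $u(\alpha)>v_u$, we have $\bc\ne\bc^\top$. By Step 2, optimizers obtain utility at least $u(\alpha)-o(1)$. The type's average utility is therefore at least $u(\alpha)-\xi-o(1)$.

Call a period of a type-$u$ agent \textbf{captive} if it lies in a complete block with a lure. Let $f$ be the fraction of the type's time that is not captive. Captive periods have frequencies exactly $\alpha$, so $u-u(\alpha)$ averages to zero over them. In matches within the type, exchangeability implies that it averages to at most $v_u-u(\alpha)=-g$.

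Consider now a match with a competitor. Let $N_0$ be the number of probation periods played, and $N_1$ the number of later periods that are not captive. By \eqref{eq:nash}, the expected sum of $u-u(\alpha)$ during probation is at most $-g\E N_0$. Over a complete block with an insider, the average of $u-u(\alpha)$ is at most $-g$. At most $\ell$ later periods lie outside complete blocks. Each contributes at most $1\le2-g$, and they occur only if $N_0=M$. The expected sum over the whole match is thus at most
\[
-g\E[N_0+N_1]+2\ell\Pr(N_0=M)\le-g\E[N_0+N_1]+\frac{2\ell}M\E N_0\le-\frac g2\,\E[N_0+N_1].
\]
Adding over all matches, the type's average utility is at most $u(\alpha)-gf/2$. Hence $f\le2\xi/g+o(1)$. Since $G_u\le\pi(\alpha)+f$, we get $\limsup G_u\le\pi(\alpha)+2\xi/g$.

In both cases, \eqref{eq:tau} and $\pi(\alpha)<v^*$ give $\limsup(G_u-G_\tau)<0$ for all sufficiently small $\chi$ and $\xi$. Thus $u$ is not dominant. \qed

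\subsubsection{Proof of Proposition~\ref{prop:paroch}}

(i) Treat the parochial type and the competitors as two classes, and let the payoff of the first class be its utility. Apply Theorem~\ref{thm:rule}(i) to a pair of parochial agents and an efficient action pair. The learners, and hence the optimizers, obtain utility at least $v^*-o(1)$. By exchangeability, the type's average utility equals the per capita material payoff that it collects in same-type matches. Material payoffs are nonnegative, so $\liminf G_u\ge v^*$. The bound $v^*$ on the population average gives $\limsup G_\tau\le v^*$.

(ii) Measure payoffs and utilities in units of $1/5$. Let $N=\lceil\log_2(1/\eta)\rceil$. Choose a word $w\in A^N$ such that a learner's periodic routine begins with $w$ with probability at most $2^{-N}\le\eta$. In every match, let the optimizers play $w$ and then $\mathsf D$ forever, leaving as soon as the partner's action differs from their own.

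Take $\chi<1/3$, and divide the competitors into three groups. A mass $\chi\xi$ use the same strategy as the learners. A mass $\chi$ play $\mathsf D$ and always leave after one period. The rest, of mass at least $1-3\chi$, always play $\mathsf C$ and leave when the partner plays $\mathsf D$. Take any steady state for each $\eta$.

By Lemma~\ref{lem:perm}(ii), the optimizers' entry rate $\lambda$ is $O(\sqrt\eta)$. An optimizer's match with a user of the learners' strategy has expected duration at most $N+\eta\cdot(1/\eta)=N+1$. Her matches with the other competitors also last at most $N+1$ periods. Optimizers therefore spend all but a fraction $(N+1)\lambda\to0$ of their time playing $(\mathsf D,\mathsf D)$ with one another. Their utility and their material payoff both tend to $3$.

Consider any other plan for an optimizer. A partner who uses the learners' strategy is parochial with probability $1/2$, independently of the partner's plan. Such partners yield expected utility at most $2$ per period. The other competitors yield $0$. An optimizer yields at most $4$ per period in the first $N$ periods and $3$ afterward. The competitors who always leave contribute mass $\chi$ to the pool, so the optimizers' share of the pool is at most $\lambda$. The plan's expected total utility in a match is thus at most $3D+N\lambda$. By \eqref{eq:account}, no strategy obtains more than $3+N\lambda$, and we have an equilibrium sequence.

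By Lemma~\ref{lem:perm}(ii), the payoff of the cooperating competitors tends to $4$. Hence $\liminf G_\tau\ge4(1-3\chi)/(1-\chi)$, while $\limsup G_u\le3+2\xi$. For small $\chi$ and $\xi$, the competitors earn strictly more. \qed

\subsection{Proofs for Section~\ref{sec:sel}: Selection Dynamics}

\subsubsection{Proof of Theorem~\ref{thm:sel}}

By \eqref{eq:sel}, $x_{j+1}\ge(1-\eta)x_j+\eta\kappa\zeta$. Hence $x_j>0$ for $j\ge2$, and $x_j\ge\kappa\zeta/2$ at all late dates. For small $\eta$, Theorem~\ref{thm:rule}(ii) applies with $x=\kappa\zeta/2$ and tolerance $\varepsilon/2$.

Let $d_j=(1-\kappa)[1+G^*(j)-\bar G(j)]-1$. Then $|d_j|\le1$ and $d_j\ge G^*(j)-\bar G(j)-2\kappa$. For $\eta\le1/2$ and $j\ge2$,
\[
\ln\frac{x_{j+1}}{x_j}\ge\ln(1+\eta d_j)\ge\eta d_j-\eta^2 .
\]
Summing over $j$ and using $x_j\le1$ gives $\limsup_J\frac1J\sum_{j\le J}d_j\le\eta$. Therefore
\[
\liminf_{J\to\infty}\frac1J\sum_{j\le J}\bar G(j)\ge v^*-\frac\varepsilon2-2\kappa-\eta ,
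\]
which proves the theorem once $\eta\le\varepsilon/2$. \qed

\end{document}
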